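\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
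\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Imag}{Im}

\title[Einstein metrics that are not extremal]{Einstein metrics that are not extremal for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goette and Semmelmann asked whether every metric with $0<\Ric<\frac12\scal$ on a closed manifold is area-extremal for scalar curvature. We show that the answer is no, even for Einstein metrics and even for length-extremality. For $n=7$ and every $n\geq 9$, and for every $\Lambda>0$, we find a closed simply connected spin $n$-manifold with metrics $g$ and $g'$ such that $\Ric_g=(n-1)g$, $g'\geq\Lambda g$ and $\scal_{g'}\geq\Lambda$. In odd dimensions, $g$ can be taken to be a Sasaki--Einstein metric on a rational homology sphere. Thus the extremality of Ricci-positive K\"ahler metrics has no Sasakian counterpart. The proof combines a uniform estimate for K\"ahler--Einstein metrics of small cone angle with surgery on vanishing cycles.
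\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Llarull~\cite{Ll}, one cannot enlarge the round metric on a sphere without lowering its scalar curvature somewhere. Following Gromov~\cite{Gr}, a metric $g$ on a closed manifold is called \emph{length-extremal} if every metric $g'\geq g$ with $\scal_{g'}\geq\scal_g$ satisfies $\scal_{g'}=\scal_g$. It is called \emph{area-extremal} if the same holds when $g'\geq g$ is only required on $2$-vectors. Area-extremal metrics are length-extremal. Finding criteria for extremality is Problem~C in~\cite{Gr}.

Two general criteria are due to Goette--Semmelmann. A metric is area-extremal if it has non-negative curvature operator and the Euler characteristic is non-zero~\cite{GS02}, or if it is K\"ahler with positive Ricci curvature~\cite{GS01}. Both proofs need a twisted Dirac operator with non-zero index, and both criteria are confined to even dimensions. Li--Su--Wang~\cite{LSW} reached odd-dimensional convex hypersurfaces by spectral flow. Lockman--Zeidler~\cite{LZ} then treated all products of strictly convex hypersurfaces with a family index that does not depend on parity, and Frenck--Schick--Sch\"onlinner~\cite{FSS} combined such products with the manifolds of~\cite{GS02}. In another direction, Wang--Wang--Xie--Zhu~\cite{WWXZ} removed the spin hypothesis from the distance non-increasing version of Llarull's theorem.

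These results might suggest that index theory only limits the proofs, and that extremality itself follows from a curvature condition. There is a natural candidate for this condition. Goette--Semmelmann showed that a metric with
\begin{equation}\label{eq:GS}
0<\Ric_g<\tfrac12\scal_g\, g
\end{equation}
is area-extremal among all metrics that are $C^2$-close to it. The same inequalities govern the equality case of their global theorem. They ended the introduction of~\cite{GS02} by raising the following problem.

\begin{question*}[Goette--Semmelmann]
Does \eqref{eq:GS} imply that a metric on a closed manifold is area-extremal?
\end{question*}

Every Einstein metric of positive scalar curvature in dimension at least three satisfies~\eqref{eq:GS}. In this article we show that such metrics can fail to be extremal by an arbitrarily large amount.

The examples are Brieskorn manifolds. Let $P(x)=x_0^{m+1}+\dots+x_m^{m+1}$, let $k\geq(m+1)^2$ be coprime to $m+1$, and put
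\[
N_k=\{(x,z)\in\Sph^{2m+1}\times\C : z^k=P(x)\}.
\]
This is an $(m-1)$-connected rational homology sphere of dimension $2m+1$. By Boyer--Galicki--Koll\'ar~\cite{BGK}, it carries a Sasaki--Einstein metric $g_k$ with $\Ric_{g_k}=2m\,g_k$; see Definition~\ref{def:SE}.

\begin{theoremx}\label{thm:main}
For every $m\geq3$ there are constants $c>0$ and $k_0$ with the following property. If $k\geq k_0$ is coprime to $m+1$, then $N_k$ carries a smooth Riemannian metric $g_k'$ with
\[
g_k'\geq g_k\qquad\text{and}\qquad\scal_{g_k'}\geq c\,k .
\]
\end{theoremx}

Since $\scal_{g_k}=2m(2m+1)$ does not depend on $k$, only finitely many of the $g_k$ can be length-extremal. Products with spheres give examples in even dimensions as well.

\begin{corollaryx}\label{cor:all}
Let $n=7$ or $n\geq9$, and let $\Lambda>0$. There is a closed simply connected spin $n$-manifold with Riemannian metrics $g$ and $g'$ such that
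\[
\Ric_g=(n-1)g,\qquad g'\geq\Lambda g,\qquad\scal_{g'}\geq\Lambda .
\]
In particular, the question of Goette--Semmelmann has a negative answer in these dimensions.
\end{corollaryx}

Non-extremal metrics of positive scalar curvature were already obtained in~\cite{GS02} from a theorem of Lohkamp, but that construction does not give positive Ricci curvature. We know of no earlier example satisfying~\eqref{eq:GS}. The metrics $g_k$ admit Killing spinors and fiber over K\"ahler--Einstein orbifolds, so they are close relatives of the extremal metrics in~\cite{GS01}. Nevertheless, the family index method of~\cite{LZ} cannot give even a non-sharp bound for them that is independent of $k$.

\begin{corollary*}
In the situation of Theorem~\ref{thm:main}, there is $c'=c'(m)>0$ such that the following holds. If a compact family of Hermitian vector bundles with connection over $(N_k,g_k)$ has curvature bounded in norm by $c'k$, then the corresponding family of twisted Dirac operators has vanishing index.
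\end{corollary*}

The proof of Theorem~\ref{thm:main} views $N_k$ as the $k$-fold cyclic cover of $\Sph^{2m+1}$ branched along $L=\Sph^{2m+1}\cap\{P=0\}$. After the preliminaries in Section~\ref{sec:prelim}, we show in Section~\ref{sec:estimate} that $g_k$ is at most $C/k$ times the lift of a fixed metric on $\Sph^{2m+1}\setminus L$ with a cylindrical end. In Section~\ref{sec:enlarge} we show that this fixed metric can be chosen to have positive scalar curvature, and we close up its end in the cover.

The first step concerns K\"ahler--Einstein metrics on $\CP^m$ with cone angle $2\pi/k$ along an anticanonical divisor. Biquard--Guenancia~\cite{BG} determined the asymptotics of such metrics by gluing a Calabi ansatz to the Tian--Yau metric. The model and the scales in Section~\ref{sec:estimate} are theirs. We derive the global bound that we need directly from maximum principles, without using their construction. The second step rests on the surgery theorems of Gromov--Lawson~\cite{GL}, Schoen--Yau~\cite{SY} and Gajer~\cite{Ga}. It is close in spirit to Botvinnik's work~\cite{Bo} on manifolds with singularities.

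Thus local extremality does not imply global extremality, even for Einstein metrics. Our argument does not decide the question in dimensions $3\leq n\leq6$ and $n=8$, and it says nothing about metrics with non-negative curvature operator.

\section{Complex-analytic preliminaries}\label{sec:prelim}

Fix $m\geq3$. The letters $c$ and $C$ denote positive constants that may change from line to line and \emph{never depend on $k$}.

Let $D=\{P=0\}\subset\CP^m$ and $X=\CP^m\setminus D$. The divisor $D$ is smooth, connected and anticanonical. So $X$ has a nowhere vanishing holomorphic $m$-form $\Omega$ with a simple pole along $D$. On $X$ we define
\[
\mu=i^{m^2}\Omega\wedge\bar\Omega,\qquad
t=1+\log\frac{|x|^{2m+2}}{|P(x)|^2},
\]
\[
\omega_0=\ddbar t,\qquad
\omega_c=\omega_0+i\partial t\wedge\dbar t=e^{-t}\,\ddbar e^t .
\]
The function $t$ is proper with minimum $1$, and $\omega_0$ extends to a multiple of the Fubini--Study form.

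The Hermitian metric $\omega_c$ is uniformly equivalent to a metric with a cylindrical end. Indeed, take local coordinates $(\zeta',s)$ on $\CP^m$ with $D=\{s=0\}$. Then $t+\log|s|^2$ is smooth, so $\omega_c$ is uniformly equivalent to $|d\zeta'|^2+|ds/s|^2$. Using $(\zeta',\log s)$ as coordinates, we obtain the following facts.
\begin{itemize}
\item Each $p\in X$ is the center of a holomorphic chart $\{|\zeta|<3\}$ in which $\omega_c$ is equivalent to the Euclidean metric, uniformly in $p$. We write $U_r(p)$ for the set $\{|\zeta|<r\}$.
\item We have $c\mu\leq\omega_c^m\leq C\mu$, $\ \omega_0^m\leq Ce^{-t}\mu$ and $|dt|_{\omega_c}\leq C$.
\item For $T\geq1$, the slab $\{T\leq t\leq T+1\}$ has diameter at most $C$ in $(X,\omega_c)$ and $\mu$-measure at least $c$. It is covered by at most $C$ sets $U_1(p)$ with $p$ in the slab.
\end{itemize}

The map $\Pi=(x_1^{m+1}/P,\dots,x_m^{m+1}/P)\colon X\to\C^m$ is a finite branched covering, and $|\Pi|^2\leq e^t\leq C(1+|\Pi|^2)$. For a continuous function $u$ on $X$ we put
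\[
M_u(T)=\max\{u(p):|\Pi(p)|^2\leq e^T\}.
\]
This is a non-decreasing function of $T$, and $u\leq M_u(t)$ on $X$.

\begin{lemma}\label{lem:psh}
There are $\alpha,C>0$, depending only on $m$, with the following property. Let $u$ be a smooth plurisubharmonic function on $X$ such that $u-\kappa t$ is bounded for some $\kappa>0$. Then $M_u$ is convex with slopes at most $\kappa$, and for all $p\in X$,
\begin{equation}\label{eq:skoda}
\int_{U_1(p)}\exp\Big(\frac{\alpha}{\kappa}\big(M_u(t(p))-u\big)\Big)\,\mu\leq C .
\end{equation}
\end{lemma}

\begin{proof}
The function $y\mapsto\max_{\Pi^{-1}(y)}u$ is continuous on $\C^m$ and plurisubharmonic off the branch locus, hence everywhere. So $M_u$ is convex by the three circles theorem. Since $M_u(T)\leq\kappa T+O(1)$ as $T\to\infty$, its slopes are at most $\kappa$.

Let $T=t(p)$ and $\tilde u=(u-M_u(T))/\kappa$. Then $\tilde u\leq|t-T|$ on $X$. By the maximum principle, $\tilde u$ vanishes at a point $p'$ with $|\Pi(p')|^2=e^T$. We have $T\leq t(p')\leq T+C$, so $p'$ is joined to $p$ by a path of $\omega_c$-length at most $C$. On all charts near this path, $\tilde u\leq C$.

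A lower bound for $\tilde u$ at the center $q$ of such a chart bounds $\tilde u$ in $L^1(U_2(q))$, by the sub-mean value inequality. This in turn gives a lower bound at some point of every ball of fixed radius in $U_2(q)$. After a bounded number of steps along the path we obtain $\|\tilde u\|_{L^1(U_2(p))}\leq C$. Now \eqref{eq:skoda} follows from the uniform exponential integrability of plurisubharmonic functions: if $\psi<1$ is plurisubharmonic on the unit ball and $\psi(0)=0$, then $\int_{|\zeta|<1/2}e^{-\psi}\leq C$; see~\cite[Theorem~4.4.5]{Ho}.
\end{proof}

Next we recall the Einstein metrics. For positive integers $a_1,\dots,a_d$ put $b_j=\gcd(a_j,\lcm(a_i:i\neq j))$. By \cite[Theorem~34]{BGK}, the orbifold $(\{\sum z_i^{a_i}=0\}\setminus\{0\})/\C^*$ is Fano and has a K\"ahler--Einstein metric if
\[
1<\sum_i\frac1{a_i}<1+\frac{d-1}{d-2}\,\min_{i,j}\Big\{\frac1{a_i},\frac1{b_ib_j}\Big\}.
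\]
Let $k\geq(m+1)^2$ be coprime to $m+1$, and take the $d=m+2$ exponents $(m+1,\dots,m+1,k)$. The sum is $1+1/k$ and the minimum is $1/k$, so the condition holds. From now on we write
\[
\beta=1/k,\qquad Y_k=\{(x,z)\neq0:z^k=P(x)\}.
\]
The group $\C^*$ acts on $Y_k$ with weight $k$ on $x$ and weight $m+1$ on $z$. Both $N_k$ and the Brieskorn link are identified with $Y_k/\R_{>0}$. Hence $N_k$ is $(m-1)$-connected and so spin. It is a rational homology sphere because, by coprimality, $1$ is not an eigenvalue of the monodromy; see~\cite{Mi}.

The map $\pi(x,z)=[x]$ identifies $Y_k/\C^*$ with $\CP^m$. The orbifold charts along $D$ have coordinates $(\zeta',z)$, where $s=z^k$ is a local equation of $D$. Let $\omega$ be an orbifold K\"ahler--Einstein form, scaled so that $\Ric(\omega)=\omega$. We define a constant $\lambda>0$ and a smooth function $w$ on $X$ by
\begin{equation}\label{eq:MA}
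\omega^m=\lambda^{m+1}e^{-w}\mu,\qquad\min_Xw=\beta^{1+1/m}.
\end{equation}
Since $ds/s=k\,dz/z$, in an orbifold chart we have
\begin{equation}\label{eq:chart}
e^{-w}=h\,|z|^2\qquad\text{with $h$ smooth and positive.}
\end{equation}
In particular $w\to\infty$ at $D$, so the normalization in \eqref{eq:MA} makes sense. The Einstein equation says that $\omega=\ddbar w$ on $X$. By \eqref{eq:chart}, the function $w-\beta t$ is smooth on the orbifold. So it is bounded for each $k$, and
\begin{equation}\label{eq:mass}
\int_X\omega^m=\beta^m\int_X\omega_0^m,\qquad\int_D\omega^{m-1}=\beta^{m-1}\int_D\omega_0^{m-1}.
\end{equation}

The equation $r^{2m+2}=|z|^2e^{w\circ\pi}$ defines a smooth positive function $r$ on $Y_k$, and $\frac12\ddbar r^2$ is a K\"ahler cone metric with radius function $r$. It is Ricci-flat, because by \eqref{eq:MA} its volume form is a constant multiple of $\pi^*\mu\wedge i\,dz\wedge d\bar z$. Its contact form is $\eta=\Imag\partial\log r^2$, and $\frac12d\eta=\pi^*\omega/(2m+2)$.

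\begin{definition}\label{def:SE}
The Sasaki--Einstein metric $g_k$ on $N_k=Y_k/\R_{>0}$ is the link of this cone. It satisfies $\Ric_{g_k}=2m\,g_k$. If $g_\omega$ denotes the Riemannian metric of $\omega$, then on $\{z\neq0\}$ we have
\begin{equation}\label{eq:SE}
g_k=\eta^2+\frac{\pi^*g_\omega}{2m+2},\qquad
\eta=\frac{\beta\,d\arg P+\pi^*\Imag\partial w}{m+1}.
\end{equation}
\end{definition}

\section{A uniform estimate for the Einstein metrics}\label{sec:estimate}

Unless stated otherwise, traces and norms are taken with respect to $\omega$. We write $\Delta u=\tr(\ddbar u)$ and $|\partial u|^2=\tr(i\partial u\wedge\dbar u)$, so that $\Delta w=m$. We begin with a gradient estimate whose constant is that of the Calabi ansatz.

\begin{lemma}\label{lem:gradient}
On $X$ we have $|\partial w|^2\leq(m+1)(e^w-1)$.
\end{lemma}

\begin{proof}
Let $b>m+1$, $y=|\partial w|^2$ and $Q=e^{-w}(y+b)$. By \eqref{eq:chart}, $Q=h(|dz+z\,\partial\log h|^2+b|z|^2)$ is smooth and positive in the orbifold charts. Let subscripts denote covariant derivatives in a unitary frame. Since $w_{j\bar l}=\delta_{jl}$ and $\Ric(\omega)=\omega$, we have $y_j=w_{jl}w_{\bar l}+w_j$, and the Bochner formula gives $\Delta y=|w_{jl}|^2+m+y$. With $S_{jl}=w_{jl}-w_jw_l$, it follows that
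\[
e^wQ_j=S_{jl}w_{\bar l}-(b-1)w_j,\qquad
e^w\Delta Q=|S|^2+(b-m-1)y-m(b-1).
\]
By continuity, $\Delta Q\geq(b-m-1)Q>0$ along $D$. So $Q$ attains its maximum in $X$. If $\partial w\neq0$ at that point, the first identity gives $|S|\geq b-1>m$, and then the second gives $\Delta Q>0$, which is impossible. Hence $\partial w=0$ there and $\max Q\leq b$. Let $b\to m+1$.
\end{proof}

Put $W=M_w$. By Lemma~\ref{lem:psh}, $W$ is convex with slopes at most $\beta$. It is also positive.

\begin{lemma}\label{lem:scale}
For $T\geq2$ we have
\begin{equation}\label{eq:growth}
W(T)\,e^{W(T)/m}\geq c\,(\lambda T)^{1+1/m}.
\end{equation}
If $k$ is large, then $W(1)\leq2$ and $c\beta\leq\lambda\leq C\beta$.
\end{lemma}

\begin{proof}
The function $\psi=t^{1+1/m}$ satisfies
\[
(\ddbar\psi)^m\leq C\big(t\,\omega_0^m+\omega_0^{m-1}\wedge i\partial t\wedge\dbar t\big)<C_1\mu
\]
for some constant $C_1$. Define $\eps>0$ by $C_1\eps^m=\lambda^{m+1}e^{-W(T)}$. On $\{t\leq T\}$ we have $(\ddbar w)^m>(\eps\,\ddbar\psi)^m$, so $w-\eps\psi$ attains its maximum over this set on $\{t=T\}$. Comparing with a point where $t=1$, we get $W(T)\geq\eps(T^{1+1/m}-1)$. This proves \eqref{eq:growth}.

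Along $D$, Lemma~\ref{lem:gradient} and \eqref{eq:chart} give $h|dz|^2\leq m+1$. If $\mu_D$ is the volume form on $D$ defined by the residue of $\Omega$, then at $z=0$ we have
\[
m\;i\,dz\wedge d\bar z\wedge\omega^{m-1}=|dz|^2\,\omega^m=\lambda^{m+1}k^2\,h|dz|^2\;i\,dz\wedge d\bar z\wedge\mu_D .
\]
So $(\omega|_D)^{m-1}\leq C\lambda^{m+1}\beta^{-2}\mu_D$. Integrating and using \eqref{eq:mass}, we obtain $\lambda\geq c\beta$. Together with \eqref{eq:growth} and $0<W\leq e^W$, this gives
\begin{equation}\label{eq:loggrowth}
e^{W(T)}\geq c\beta T\qquad\text{for all }T\geq1 .
\end{equation}
In the other direction, $w\leq W(1)+\beta t$ and $\int_Xe^{-\beta t}\mu\geq c/\beta$. So \eqref{eq:MA} and \eqref{eq:mass} imply
\begin{equation}\label{eq:lambda}
\lambda^{m+1}\leq C\beta^{m+1}e^{W(1)}.
\end{equation}

It remains to prove $W(1)\leq2$. Let $K=\{w\leq1\}$. By Lemma~\ref{lem:gradient} and $\min w\leq\frac12$, the preimage of $K$ in $N_k$ contains a $g_k$-ball of radius $c$. By the theorems of Myers and Bishop--Gromov, this ball contains a definite fraction of the volume of $N_k$. All fibers of $N_k$ over $X$ have the same length, so $\int_K\omega^m\geq c\beta^m$.

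Suppose that $W(1)>2$. Then $W(j)-w\geq W(j)/2$ on $K$ for every integer $j\geq1$, and \eqref{eq:skoda} gives
\[
\mu\big(K\cap\{j\leq t\leq j+1\}\big)\leq Ce^{-\alpha W(j)/(2\beta)} .
\]
Assume $\beta<\alpha/6$. Using \eqref{eq:lambda}, then $W(j)\geq W(1)>2$, and then \eqref{eq:loggrowth}, we find
\begin{align*}
c\beta^m\leq\lambda^{m+1}\mu(K)
&\leq C\beta^{m+1}\sum_{j\geq1}e^{(1-\alpha/(2\beta))W(j)}\\
&\leq C\beta^{m+1}e^{6-\alpha/\beta}\sum_{j\geq1}e^{-2W(j)}\leq C\beta^{m-1}e^{-\alpha/\beta}.
\end{align*}
This is false for small $\beta$.
\end{proof}

From now on $k$ is so large that Lemma~\ref{lem:scale} applies. We reparametrize $w$ so that it grows like $t$. For $y>0$ let
\[
a(y)=(1-e^{-y})^{1/(m+1)},\qquad\Phi(y)=\int_0^y\frac{dy'}{a(y')},
\]
and define smooth positive functions on $X$ by
\[
\tau=\Phi(w)/\lambda,\qquad A=\lambda\,a(w),\qquad B=\lambda^2e^{-w}a(w)^{1-m}.
\]
The normalization of $\min w$ gives $a(w)^m\geq c\beta$. Therefore
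\begin{equation}\label{eq:AB}
\omega^m=A^{m-1}B\,\mu,\qquad B\leq CA,\qquad A\leq C\beta .
\end{equation}
Since $(\log a)'(y)=1/((m+1)(e^y-1))$, we have
\[
\partial\tau=\frac{\partial w}{A},\qquad
\ddbar\tau=\frac1A\Big(\omega-\frac{i\partial w\wedge\dbar w}{(m+1)(e^w-1)}\Big).
\]
So Lemma~\ref{lem:gradient} yields
\begin{equation}\label{eq:tau}
0\leq\ddbar\tau\leq\frac\omega A,\qquad|\partial\tau|^2\leq\frac{m+1}B .
\end{equation}
Combining this with \eqref{eq:AB}, we get
\begin{equation}\label{eq:MAtau}
(\ddbar\tau+i\partial\tau\wedge\dbar\tau)^m\leq A^{-m}(1+A|\partial\tau|^2)\,\omega^m\leq C\mu .
\end{equation}

The next lemma is the zeroth order estimate. Its main step adapts B\l ocki's use~\cite{Bl} of the Alexandrov maximum principle.

\begin{lemma}\label{lem:C0}
There is a smooth convex function $\widetilde V\colon\R\to\R$, depending on $k$, such that $c\leq\widetilde V'\leq C$ and $|\tau-\widetilde V(t)|\leq C$ on $X$.
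\end{lemma}

\begin{proof}
Put $\kappa=\beta/\lambda\leq C$. Since $\Phi(y)-y$ is bounded, $\tau-\kappa t$ is bounded for each $k$. So Lemma~\ref{lem:psh} applies to $\tau$, and $V\coloneqq M_\tau=\Phi(W)/\lambda$ is convex with slopes at most $\kappa$.

\smallskip
\emph{Step 1: there is $\sigma_0>0$, independent of $k$, such that $V(T)\geq2\sigma_0T$ for all $T\geq1$.}
We have $\Phi(y)\geq\max\{y,y^{m/(m+1)}\}$, and $\Phi(y)\leq Cy^{m/(m+1)}$ for $y\leq1$. Hence $c\leq\min\tau\leq C$, which settles the range $1\leq T\leq2$. By \eqref{eq:loggrowth} there is a constant $C_2\geq1$ with $W(C_2/\beta)\geq3$. For $2\leq T\leq C_2/\beta$ we have $W(T)\leq2+C_2$, so \eqref{eq:growth} gives $W(T)\geq c(\lambda T)^{1+1/m}$. For $T\geq C_2/\beta$, convexity and $W(1)\leq2$ give $W(T)\geq c\beta T$. In both cases $V(T)\geq cT$. Note that it follows that $\kappa\geq2\sigma_0$.

\smallskip
\emph{Step 2: if $\sigma_0/2\leq\sigma\leq\kappa$ and $\tau-\sigma t$ attains its minimum over $X$ at $p$, then}
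\begin{equation}\label{eq:touch}
V(t(p))\leq\tau(p)+C .
\end{equation}
Put $u=e^{\tau-\tau(p)}$ and $\rho=e^{\sigma(t-t(p))}$. Then $u\geq\rho$ with equality at $p$. On the closure of $U_1(p)$ we have $c\leq\rho\leq C$ and
\[
\ddbar\rho=\rho\,(\sigma\omega_0+\sigma^2i\partial t\wedge\dbar t)\geq\eps_0\,\ddbar|\zeta|^2,
\]
where $\eps_0>0$ depends only on $m$. The function $f=u-\rho+\eps_0|\zeta|^2$ vanishes at $\zeta=0$ and is at least $\eps_0$ on $\{|\zeta|=1\}$. Let $\Gamma\subset U_1(p)$ be the set where $f\leq\eps_0$ and the real Hessian $\nabla^2f$ in the chart is non-negative.

For $\xi\in\R^{2m}$ with $|\xi|<\eps_0$, the function $f-\langle\xi,\zeta\rangle$ attains its minimum over the closed unit ball at an interior point. This point lies in $\Gamma$ and satisfies $\nabla f=\xi$. By the area formula,
\[
\int_\Gamma\det\nabla^2f\geq c .
\]
On $\Gamma$ we have $u\leq\rho+\eps_0\leq C$ and $0\leq\ddbar f\leq\ddbar u$. By \eqref{eq:MAtau}, $(\ddbar u)^m\leq Cu^m\mu$, so $\det(f_{j\bar l})\leq C$ on $\Gamma$. Moreover, $\det\nabla^2f\leq C\det(f_{j\bar l})^2$ wherever $\nabla^2f\geq0$. This is the concavity of $\det^{1/(2m)}$, applied to $\nabla^2f$ and its conjugate by the complex structure. Hence $\mu(\Gamma)\geq c$. Since $\tau\leq\tau(p)+C$ on $\Gamma$, inequality \eqref{eq:touch} follows from \eqref{eq:skoda}.

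\smallskip
\emph{Step 3: construction of $\widetilde V$.}
Since $\sigma_0<\kappa$, the function $\tau-\sigma_0t$ attains its minimum at some point $p$, and this minimum is at most $\min\tau\leq C$. By Steps 1 and 2,
\[
2\sigma_0t(p)\leq V(t(p))\leq\sigma_0t(p)+C .
\]
So $t(p)\leq C$ and $V(1)\leq V(t(p))\leq C$. By convexity and Step~1, there is $T_1\geq1$, independent of $k$, such that the slopes of $V$ on $[T_1,\infty)$ are at least $\sigma_0$. Replace $V$ on $(-\infty,T_1]$ by $V(T_1)+\sigma_0(T-T_1)$, and convolve with a fixed mollifier. The result $\widetilde V$ is smooth and convex, $\sigma_0\leq\widetilde V'\leq\kappa$, and $|\widetilde V-V|\leq C$ on $[1,\infty)$.

Let $v=\tau-\widetilde V(t)$. Then $v\leq C$ because $\tau\leq V(t)$. For each fixed $k$ the function $v$ is bounded below, since $\widetilde V'\leq\kappa$. So for $0<\eps\leq\sigma_0/2$, the function $v+\eps t$ attains its minimum at a point $p$. By convexity of $\widetilde V$, this point also minimizes $\tau-\sigma t$ for $\sigma=\widetilde V'(t(p))-\eps$. Step~2 gives $v(p)\geq-C$. Hence $v+\eps t\geq-C$ on $X$, and we let $\eps\to0$.
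\end{proof}

Let $\pr\colon N_k\to\Sph^{2m+1}$ be the branched covering $(x,z)\mapsto x$. We identify $L$ with its preimage $\{z=0\}$. On $\Sph^{2m+1}\setminus L$ consider the metric
\[
g_{\mathrm{cyl}}=g_{\mathrm{round}}+\frac{|dP|^2}{|P|^2}.
\]

\begin{theorem}\label{thm:upper}
For large $k$ we have $g_k\leq C\beta\,\pr^*g_{\mathrm{cyl}}$ on $N_k\setminus L$.
\end{theorem}

\begin{proof}
We first compare $\omega$ with $\Theta=A\omega_0+B\omega_c$. We use the Chern--Lu inequality~\cite{Lu} in the following form. Let $F$ be a holomorphic immersion from a K\"ahler manifold with $\Ric\geq0$ to a K\"ahler manifold $(Z,\omega')$ whose bisectional curvature is at most $K_0\geq0$. Then $\Delta\log\tr F^*\omega'\geq-CK_0\tr F^*\omega'$.

We apply this to the inclusion of $X$ in $(\CP^m,\omega_0)$. We also apply it to the map to flat complex space whose components are suitable multiples of the functions $x^I/P$ with $|I|=m+1$. This map satisfies $|F|^2=e^t$, so it pulls the flat form back to $e^t\omega_c$. Since $\Delta t=\tr\omega_0$, we obtain
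\[
\Delta\log\tr\omega_0\geq-C\tr\omega_0,\qquad\Delta\log\tr\omega_c\geq-\tr\omega_0 .
\]
By Lemma~\ref{lem:gradient} and $a(w)^m\geq c\beta$,
\[
|\Delta\log a(w)|\leq\frac m{(m+1)(e^w-1)}+\frac{e^w|\partial w|^2}{(m+1)(e^w-1)^2}\leq\frac2{a(w)^{m+1}}\leq\frac CA .
\]
Also $\Delta w=m\leq C/A$. So $\Delta\log A$ and $\Delta\log B$ are at least $-C/A$. For any two smooth functions, $\Delta\log(e^{f_1}+e^{f_2})\geq\min\{\Delta f_1,\Delta f_2\}$. Therefore
\[
\Delta\log\tr\Theta\geq-C\tr\omega_0-C/A .
\]

Let $v=\tau-\widetilde V(t)$, so that $|v|\leq C$ by Lemma~\ref{lem:C0}. By \eqref{eq:tau} and the convexity of $\widetilde V$, we have $\Delta v\leq m/A-c\tr\omega_0$. Thus
\[
\Delta e^{-v}=e^{-v}(|\partial v|^2-\Delta v)\geq c\,(\tr\omega_0+|\partial v|^2)-C/A .
\]
So there is a constant $C_3$ such that, for all $0<\eps\leq1$, the function $\Psi=\log\tr\Theta+C_3e^{-v}-\eps w$ satisfies
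\[
\Delta\Psi\geq\tr\omega_0+|\partial v|^2-C/A .
\]
For fixed $k$ the function $\tr\Theta$ is bounded. Indeed, in an orbifold chart $B=O(|z|^2)$, while $\omega_0$ and $z\,\partial t$ are smooth. Hence $\Psi\to-\infty$ at $D$, and $\Psi$ attains its maximum in $X$. At that point $\tr\omega_0+|\partial v|^2\leq C/A$. Since $\widetilde V'(t)\,\partial t=\partial\tau-\partial v$, \eqref{eq:tau} and \eqref{eq:AB} then give $|\partial t|^2\leq C/B$. So at that point
\[
\tr\Theta=(A+B)\tr\omega_0+B|\partial t|^2\leq C .
\]
It follows that $\Psi\leq C$ on $X$. Letting $\eps\to0$, we obtain $\Theta\leq C\omega$.

On the other hand, by \eqref{eq:AB},
\[
\Theta^m\geq mA^{m-1}B\,\omega_0^{m-1}\wedge\omega_c\geq A^{m-1}B\,\omega_c^m\geq c\,\omega^m .
\]
So the eigenvalues of $\Theta$ with respect to $\omega$ are also bounded below, and
\begin{equation}\label{eq:omega}
\omega\leq C\Theta\leq C\beta\,\omega_c .
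\end{equation}

It remains to bound the contact form. By Lemma~\ref{lem:C0}, the oscillation of $\tau$ on each $U_1(p)$ is at most $C$. Since $\Phi'\geq1$, the oscillation of $w$ is at most $C\beta$. By \eqref{eq:omega}, the Euclidean Laplacian of $w$ in the chart lies between $0$ and $C\beta$. The interior gradient estimate for the Poisson equation gives
\begin{equation}\label{eq:dw}
|dw|_{\omega_c}\leq C\beta .
\end{equation}
Finally, $\partial t$ pulls back to $(m+1)\partial\log|x|^2-dP/P$ under the Hopf map. So the metric of $\omega_c$ pulls back to a tensor that is at most $Cg_{\mathrm{cyl}}$. Also $(d\arg P)^2\leq g_{\mathrm{cyl}}$. Inserting \eqref{eq:omega} and \eqref{eq:dw} into \eqref{eq:SE} proves the theorem.
\end{proof}

\section{Enlarging the Einstein metrics}\label{sec:enlarge}

We use two forms of the surgery theorem. First, a metric of positive scalar curvature induces one on the result of any surgery of codimension at least three, and the two metrics agree outside an arbitrarily small neighborhood of the surgery sphere~\cite{GL}; see also~\cite{SY}. Second, a metric of positive scalar curvature on a closed manifold extends over the trace of such a surgery to a metric of positive scalar curvature that is a product near the boundary~\cite{Ga,Wa}.

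Zero is a regular value of $P|_{\Sph^{2m+1}}$. So we can fix $\delta>0$ and a diffeomorphism
\begin{equation}\label{eq:tube}
\Sph^{2m+1}\cap\{|P|\leq2\delta\}\cong L\times\Disk_{2\delta}
\end{equation}
whose second component is $P$. Here $\Disk_r\subset\C$ is the closed disk of radius $r$. The following lemma does not involve $k$. It is the reason for the hypothesis $m\geq3$.

\begin{lemma}\label{lem:psc}
There are metrics $g_L$ on $L$ and $G$ on $\Sph^{2m+1}\setminus L$, both of positive scalar curvature, such that
\[
G=g_L+\frac{|dP|^2}{|P|^2}\qquad\text{on }L\times(\Disk_\delta\setminus\{0\}).
\]
\end{lemma}

\begin{proof}
Let $E=\Sph^{2m+1}\cap\{|P|\geq\delta\}$. Its boundary is $L\times\Sph^1$, with angular coordinate $\theta=\arg P$. It suffices to find a metric of positive scalar curvature on $E$ that has the form $g_L+d\theta^2+ds^2$ on some collar. Indeed, by uniqueness of collars we may then assume that the collar is given by \eqref{eq:tube} with $s=\log(|P|/\delta)$, and $d\theta^2+ds^2=|dP|^2/|P|^2$.

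Let $\Ball\subset\C^{m+1}$ be the closed unit ball, and let $F=\Ball\cap\{P=\delta\}$ be the Milnor fiber. Its boundary is identified with $L$ by \eqref{eq:tube}. The function $|x|^2$ is strictly plurisubharmonic on $F$, and $\partial F$ is its regular top level. A small perturbation in the interior makes it a Morse function, all of whose indices are at most $m$. Since $\dim F=2m$, attaching a handle of index $1\leq j\leq m$ changes the level set by a surgery of codimension $2m-j\geq3$. Put rotationally symmetric metrics of positive scalar curvature with product boundary on the $0$-handles, and apply the second form of the surgery theorem to the other handles. We obtain a metric $g_F$ of positive scalar curvature on $F$ that equals $g_L+ds^2$ near the boundary, for some metric $g_L$. Thus $g_F+d\theta^2$ is a metric of the required kind on $F\times\Sph^1$.

We claim that $E$ is obtained from $F\times\Sph^1$ by surgeries on $m$-spheres in the interior, compatibly with the identifications of both boundaries with $L\times\Sph^1$. These surgeries have codimension $m+1$, so the claim and the first form of the surgery theorem finish the proof. The claim is the usual handle description of a Lefschetz fibration~\cite{Ka}. We recall the argument to keep track of the boundary.

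Let $\chi$ be a cutoff function that equals $1$ near $0$ and is supported in a small ball in the interior of $\Ball$ on which $|P|<\delta/2$. Put $\widetilde P=P+\chi\ell$, where $\ell$ is a small generic complex affine function. Then $|\widetilde P|<\delta$ on the support of $\chi$. The map $\widetilde P$ is a submersion except at finitely many points near $0$. At these points it is holomorphic with non-degenerate Hessian and non-zero value. By Ehresmann's theorem, all regular fibers of $\widetilde P|_\Ball$ over $\Disk_\delta$ are diffeomorphic to $F$, and the local trivializations can be chosen to extend \eqref{eq:tube}. So for small $\delta'>0$,
\[
\Ball\cap\{|\widetilde P|=\delta'\}\cong F\times\Sph^1
\]
by a diffeomorphism that respects the boundary identifications.

On $\Ball\cap\{\delta'\leq|\widetilde P|\leq\delta\}$, the function $\log|\widetilde P|$ is a Morse function. Its critical points are those of $\widetilde P$. They lie in the interior, and they have index $m+1$ because the function is pluriharmonic near them. Choose a gradient-like vector field that is the radial field of the second factor on the lateral boundary $L\times\{\delta'\leq|P|\leq\delta\}$. Its flow shows that the top level $\Ball\cap\{|P|=\delta\}$ arises from $F\times\Sph^1$ by surgeries on interior $m$-spheres, compatibly with the boundary identifications. Since $P$ is homogeneous, $x\mapsto x/|x|$ maps the top level diffeomorphically onto $E$ and fixes its boundary. This proves the claim.
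\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $g_L$ and $G$ as in Lemma~\ref{lem:psc}. Since $G$ is a product outside a compact set, there is $c_0>0$ such that $\scal_G\geq2c_0$ and $\scal_{g_L}\geq2c_0$. For the same reason $g_{\mathrm{cyl}}\leq CG$. By Theorem~\ref{thm:upper}, there is a constant $C_0$ such that for all large $k$,
\begin{equation}\label{eq:dominate}
g_k\leq C_0\beta\,\pr^*G\qquad\text{on }N_k\setminus L .
\end{equation}

We now fix $k$ and close up the end of $\pr^*G$. The preimage of $L\times\Disk_\delta$ in $N_k$ is $L\times\Sigma$, where $\Sigma=\{z\in\C:|z|\leq\delta^\beta\}$. On $L\times(\Sigma\setminus\{0\})$ we have $\pr^*G=g_L+\gamma_0$, where $\gamma_0=k^2|dz|^2/|z|^2$ is a flat cylinder. By \eqref{eq:dominate} and continuity,
\begin{equation}\label{eq:slices}
g_k\leq C_0\beta\,g_L\qquad\text{on every slice }L\times\{z\},\ z\in\Sigma .
\end{equation}
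We construct a smooth metric $\gamma$ on the disk $\Sigma$ such that
\begin{enumerate}
\item $\gamma=\gamma_0$ near $\partial\Sigma$,
\item $\scal_\gamma\geq-c_0$,
\item $g_k\leq C_0\beta\,\gamma$ on every disk $\{q\}\times\Sigma$, $q\in L$.
\end{enumerate}
Let $\Sigma'=\{\frac12\delta^\beta\leq|z|\leq\delta^\beta\}$. Choose a smooth metric $\gamma_1$ on $\Sigma$ that equals $\gamma_0$ on a neighborhood of $\Sigma'$. By compactness, $R^2\gamma_1$ satisfies (2) and (3) for some $R\geq1$, which may depend on $k$. We set $\gamma=R^2\gamma_1$ on $\Sigma\setminus\Sigma'$. On $\Sigma'$ write $\gamma_0=ds^2+d\theta^2$ with $\theta\in\R/2\pi k\mathbb{Z}$, and set
\[
\gamma=f_1(s)^2ds^2+f_2(s)^2d\theta^2 .
\]
Here $f_1,f_2\geq1$ are smooth, equal to $R$ near the inner boundary and equal to $1$ near the outer boundary. We choose $f_2$ first. Then we choose $f_1$ to be a large constant $R'$ on a neighborhood of the support of $f_2'$. The scalar curvature of $\gamma$ is $-2f_2''/(R'^2f_2)$ on this support and vanishes on the rest of $\Sigma'$. So (2) holds if $R'$ is large. Property (1) is clear, and (3) holds on $\Sigma'$ by \eqref{eq:dominate}, since $\gamma\geq\gamma_0$ there.

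Let $G_k$ be the metric on $N_k$ that equals $g_L+\gamma$ on $L\times\Sigma$ and $\pr^*G$ elsewhere. It is smooth by (1), and $\scal_{G_k}\geq c_0$ by (2). If $\xi_1$ is tangent to $L$ and $\xi_2$ is tangent to $\Sigma$, then \eqref{eq:slices} and (3) give
\[
|\xi_1+\xi_2|_{g_k}^2\leq2|\xi_1|_{g_k}^2+2|\xi_2|_{g_k}^2\leq2C_0\beta\,|\xi_1+\xi_2|_{G_k}^2 .
\]
Together with \eqref{eq:dominate}, this shows that $g_k'\coloneqq2C_0\beta\,G_k$ satisfies
\[
g_k'\geq g_k\qquad\text{and}\qquad\scal_{g_k'}\geq\frac{c_0}{2C_0}\,k
\]
on all of $N_k$. The constants $c_0$ and $C_0$ do not depend on $k$.
\end{proof}

\begin{proof}[Proof of the corollaries]
If $n=2m+1\geq7$, take $g=g_k$ and $g'=\Lambda g_k'$ on $N_k$. Then $\scal_{g'}\geq ck/\Lambda\geq\Lambda$ for large $k$. If $n\geq10$ is even, let $m=3$ and let $g_S$ be the round metric on $\Sph^{n-7}$ with $\Ric_{g_S}=6g_S$. On $N_k\times\Sph^{n-7}$ take
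\[
g=\tfrac6{n-1}(g_k+g_S),\qquad g'=\tfrac{6\Lambda}{n-1}(g_k'+g_S),
\]
again with $k$ large. This proves Corollary~\ref{cor:all}.

For the last corollary, note that a curvature bound with respect to $g_k$ also holds with respect to $g_k'\geq g_k$. If $c'$ is small compared with $c$, the Schr\"odinger--Lichnerowicz formula shows that every twisted Dirac operator in the family is invertible for the metric $g_k'$. So the family index vanishes, and it does not depend on the metric.
\end{proof}

\begin{remark}
It is instructive to see why the construction does not carry over to the K\"ahler base, where the argument of~\cite{GS01} is available. The normal bundle of $L$ in $N_k$ is trivialized by $z$. This allowed us to close up the end with an arbitrary metric $g_L$ of positive scalar curvature, in particular with one that extends over the Milnor fiber. The normal bundle of $D$ in $\CP^m$ is non-trivial, and the corresponding step would require a metric of positive scalar curvature on $D$ itself. For $m=3$, the divisor $D$ is a K3 surface and has no such metric. By a theorem of B\'erard-Bergery~\cite{BB}, the metric $g_L$ then cannot be invariant under the Hopf action. So the larger metrics constructed above in dimension seven necessarily break the circle symmetry of the Sasakian structure.
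\end{remark}

\end{document}
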